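# Diffusion Resonances of the Atom Optics Quantum Kicked Rotor: Proof and Breakdown of Shepelyansky's Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the momentum diffusion of $\delta$-kicked atoms with spontaneous emission at large kicking strength $\phi_d$, controlling the force correlations at all lags. For any non-zero emission rate and any non-zero phase jitter of the standing wave, we prove that the late-time rate displays diffusion resonances. For almost every pulse period it obeys a damped form of Shepelyansky's formula, with relative error $O(\phi_d^{-3/2})$. Without jitter the formula breaks down. At a dense set of periods we find a non-oscillating eight-kick correlation of order $\phi_d^{-1/3}$, asymptotically larger than the diffusion resonances themselves. It affects the energy after any number $N\ge9$ of kicks.

## 1. Introduction

Cold atoms in a pulsed standing wave realise the quantum kicked rotor with control over both the effective Planck's constant $\bar k$ and the decoherence. When $\bar k$ is scanned at fixed kicking strength $\phi_d$, the late-time energy passes through broad maxima called diffusion resonances. Following the predictions of Daley *et al.* [1], Williams *et al.* [2] measured them and found that they multiply as $\phi_d$ grows.

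Their explanation rests on two approximations. The first is Shepelyansky's formula [3],

$$
D\approx\frac{\phi_d^2}{4}\left[1-2J_2(K)-2J_1^2(K)+2J_2^2(K)+2J_3^2(K)\right],\qquad K=2\phi_d\sin(\bar k/2),
\tag{1}
$$

which retains force correlations up to lag four. The second writes the late-time rate as an average of coherent rates with weights $\eta(1-\eta)^n$, where $\eta$ is the emission probability per kick [1, 4].

Later work has tested (1) over the first five kicks [5], examined amplitude and phase noise [6, 7], and calculated weak-localisation corrections diagrammatically [8]. Rigorous results with spontaneous emission exist at $\bar k\in2\pi\mathbb Z$ [9]. At intermediate $\bar k$ we know of no estimate showing that the correlations omitted from (1) are negligible, although many lags contribute when decoherence is weak.

Here we estimate all of them. With arbitrarily weak phase jitter, we prove the late-time resonance structure reported in [2] and find its correct damping factors (Result 1). Without jitter, at rational $\bar k/2\pi$, Shepelyansky's term is still the leading *oscillation* (Result 2). However, it is not the leading correction to quasilinear diffusion. We calculate two new terms explicitly (Result 3) and show that the energy departs from (1) by more than the height of the resonances (Result 4).

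These terms differ from the known high-order quantum resonances [10–12], which concern ballistic growth at special quasimomenta. Ours appear after a fixed number of kicks in a cloud containing all quasimomenta. We use the Fourier paths of Rechester, Rosenbluth and White [13], who also regularised them with noise, and the reduction to finitely many sites at rational periods [10]. The polynomials responsible for the new terms are known from the Prouhet–Tarry–Escott problem [14].

Section 2 defines the model and Section 3 treats late-time diffusion with jitter. Section 4 sets up the calculation for rational periods, Section 5 gives its results, and Section 6 concludes.

## 2. System and Model

Momentum $p$ is measured in units of two photon recoils, so that $[\phi,p]=i$. As in (1), we take the limit of short pulses. Each period consists of a kick $e^{i\phi_d\cos\phi}$ accompanied by spontaneous emission, a free flight $e^{-i\bar kp^2/2}$, and an independent Gaussian step of variance $\sigma^2$ in the phase of the standing wave. We call $\sigma$ the jitter.

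For a $2\pi$-periodic function $f$, let $W_x[f]=e^{ixp/2}f(\phi)e^{ixp/2}$. In the Heisenberg picture a pulse multiplies $f$ by

$$
G(x,\phi)\exp[-2i\phi_d\sin(x/2)\sin\phi],
\tag{2}
$$

where $G$ describes emission. We consider the two standard models, both discussed in [1].

*Uniform emission.* With probability $\eta$ the atom receives a recoil $u$ with an even, bounded, compactly supported density $\rho$. Then

$$
G(x)=1-\eta+\eta\int\rho(u)e^{iux}\,du .
$$

*Standing-wave emission.* This is the master equation of [2]. Its dissipator is diagonal in position, and integrating it over one pulse gives

$$
G(x,\phi)=\exp\left\{-\eta\left[1-\hat{\mathcal N}\cos\tfrac x2+\left(\cos\tfrac x2-\hat{\mathcal N}\right)\cos\phi\right]\right\}.
$$

Here $\hat{\mathcal N}=\int\mathcal N(u)\cos(ux/2)\,du$, and $\mathcal N$ is the even emission density on $[-1,1]$.

In both models $|G|\le1$, $G(0,\phi)=1$, and $G$ is even in each argument. We write $g=G(\bar k,\pi/2)$.

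The initial cloud is a broad mixture of plane waves with finite energy. Precisely, we assume that the characteristic function of its momentum distribution vanishes, with its derivative, at the non-zero multiples of $\bar k$. For the thermal cloud of [2] this function is $e^{-8x^2}$, so the idealisation is very accurate at intermediate $\bar k$.

## 3. Momentum Diffusion

Regard the operators $|m,l)=W_{l\bar k}[e^{im\phi}]$ as an orthonormal basis. Their mean values in the cloud are $\delta_{m0}\delta_{l0}$ at all times. The pulse $\mathcal K$ acts within each $l$-block by (2). Without emission, its matrix element from $m$ to $m'$ is $J_{m-m'}(x_l)$, where $x_l=2\phi_d\sin(l\bar k/2)$. Flight and jitter act as

$$
\mathcal S|m,l)=|m,l+m),\qquad \mathcal J|m,l)=e^{-\sigma^2m^2/2}|m,l).
$$

With $\mathcal H=\mathcal J^{1/2}\mathcal K\mathcal J^{1/2}$ and the unit vector $v=\sqrt2\sin\phi$, the force correlation at lag $t\ge1$ is

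$$
C(t)=e^{-\sigma^2/2}\big(v,\mathcal S(\mathcal H\mathcal S)^{t-1}v\big).
\tag{3}
$$

In particular $C(1)=0$.

To obtain the energy $E=\langle p^2\rangle/2$, use $\{p,W_x[f]\}=-2i\partial_xW_x[f]$ and differentiate (2). A pulse sends $p^2$ to

$$
p^2-\phi_d\{p,\sin\phi\}+\phi_d^2\sin^2\phi-\partial_x^2G|_{x=0}.
$$

It sends $\{p,A\}$ to $\{p,\mathcal KA\}$ plus an operator of mean $-2\phi_d\langle A\sin\phi\rangle$. Flight and jitter leave $p$ unchanged. Initially $\langle\{p,A\}\rangle=0$ for each basis operator other than the identity. Iteration therefore gives

$$
\frac{E(N)-E(0)}N=D_{\rm rec}+\frac{\phi_d^2}{4}(1+R_N),\qquad
R_N=2\sum_{t=2}^{N-1}\Big(1-\frac tN\Big)C(t).
\tag{4}
$$

The recoil heating $D_{\rm rec}$ is the spatial mean of $-\frac12\partial_x^2G|_{x=0}$. The late-time rate is given by $R_\infty=2\sum_tC(t)$, which converges by the following lemma.

**Lemma 1.** Let $\eta>0$, and for standing-wave emission let $\sigma>0$. There is $\gamma<1$, independent of $\phi_d$, such that $\|\mathcal H\mathcal S\mathcal H\|\le\gamma$ on the complement of $|0,0)$. Hence $|C(t)|\le\gamma^{\lfloor(t-1)/2\rfloor}$.

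*Proof.* We first bound the blocks of $\mathcal H$ with $l\ne0$ by some $\gamma<1$. For uniform emission, take $\gamma=\sup_{l\neq0}|G(l\bar k)|$.

For standing-wave emission, $G\le e^{-\eta(1-|\hat{\mathcal N}|)}$ on half the circle. Its root mean square is therefore at most some $\gamma_0<1$, uniformly in $l\neq0$. If a unit vector $f$ has a non-constant part of norm $\epsilon$, then

$$
\|G\mathcal J^{1/2}f\|\le\min\left\{\gamma_0+\epsilon,\ \big[1-(1-e^{-\sigma^2/2})\epsilon^2\big]^{1/2}\right\},
$$

which is uniformly below one.

Now let $P$ project on $l=0$, and put $Q=1-P$ and $\mathcal D=P+\gamma Q$. Then $\mathcal H=\mathcal A\mathcal D=\mathcal D\mathcal A$ with $\|\mathcal A\|\le1$. Away from $|0,0)$ we have $P\mathcal SP=0$, so

$$
\mathcal D\mathcal S\mathcal D=\gamma\left[\gamma\mathcal S+(1-\gamma)(P\mathcal SQ+Q\mathcal SP)\right].
$$

The bracket has norm at most one. ∎

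**Result 1.** Fix $\eta>0$ and $\sigma>0$ in either emission model, and put $h=ge^{-\sigma^2}$. The Bessel functions below have argument $K$.

(a) Uniformly on compact sets of $\bar k\notin2\pi\mathbb Z$, we have $R_\infty=-2hJ_2+O(\phi_d^{-1})$.

(b) Suppose $|\sin(l\bar k/2)|\ge c|l|^{-A}$ for all $l\ne0$ and some $c,A>0$, as holds for almost every $\bar k$. Then

$$
R_\infty=-2hJ_2+2h^2J_2^2+2gh\left(e^{-2\sigma^2}J_3^2-J_1^2\right)+O(\phi_d^{-3/2}).
\tag{5}
$$

(c) For uniform emission and $\sigma\le1$, there is an absolute constant $c$ such that

$$
|R_\infty+2hJ_2|\le\frac{c}{(1-\gamma)\sigma|K|}.
$$

*Proof.* For uniform emission, evaluating (3) gives

$$
C(2)=-hJ_2,\qquad C(3)=gh\left(e^{-2\sigma^2}J_3^2-J_1^2\right).
$$

For standing-wave emission these hold up to $O(\phi_d^{-3/2})$. Indeed, $G(\bar k,\phi)-g$ is $\cos\phi$ times a smooth function, so an integration by parts gains a factor $1/K$ over the stationary phase estimate.

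Van der Corput's lemma [15] bounds the matrix elements of $\mathcal K$ by a constant times $(1+|m-m'|)|x_l|^{-1/2}$. Including the Gaussian factors, the $l$-block of $\mathcal H$ has Hilbert–Schmidt norm $O(|x_l|^{-1/2})$. The vectors $\mathcal S^{\pm1}v$ lie in the blocks $l=\pm1$. For $t\ge3$, Lemma 1 now gives

$$
|C(t)|\le\gamma^{\lfloor(t-3)/2\rfloor}\,\|\mathcal H^\dagger\mathcal S^{-1}v\|\,\|\mathcal H\mathcal Sv\|.
\tag{6}
$$

Both norms are $O(|K|^{-1/2})$, which proves (a).

For uniform emission, each squared norm in (6) is at most $\sum_mJ_{m-1}^2e^{-\sigma^2m^2/2}\le1$. Use $J_n^2\le c/|K|$ for $|n|\le|K|/2$, and use the Gaussian factor with $\sum_nJ_n^2=1$ for the other terms. The sum is then at most $c/(\sigma|K|)$, which proves (c).

For (b), split $\mathcal S\mathcal H\mathcal Sv$ into its $l=0$ part and a remainder $v'$. By parity, the first part is $e^{\sigma^2/2}C(2)v$, which $\mathcal H$ maps to $C(2)v$. The $l$-component of $v'$ has norm

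$$
O\big((1+|l|)e^{-\sigma^2(|l|-1)^2/4}|K|^{-1/2}\big).
$$

The Diophantine condition makes this summable against $|x_l|^{-1/2}$, so $\|\mathcal Hv'\|=O(\phi_d^{-1})$. For $t\ge4$ the factor $\|\mathcal H^\dagger\mathcal S^{-1}v\|$ is still available, and

$$
C(t)=C(2)C(t-2)+O\big(\gamma^{\lfloor(t-4)/2\rfloor}\phi_d^{-3/2}\big).
$$

Summing over $t$ and using (a) gives $\sum_{t\ge4}C(t)=C(2)^2+O(\phi_d^{-3/2})$. ∎

For weak emission $h>0$, so the peaks lie near $|K|=2\pi j+\pi/4$ with $j$ an integer. Their number in a fixed window of periods grows at least linearly with $\phi_d$, which establishes the trend observed in [2]. By (c), the jitter may even tend to zero, provided $\sigma\gg\phi_d^{-1/2}$.

Equation (5) also corrects the weighted-average formula. That formula damps $J_2$ by $(1-\eta)^2$, whereas the true emission factor is $g$. Since $g$ is not periodic in $\bar k$, the late-time structure is not exactly periodic in the pulse period.

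## 4. Setup for Rational Periods

From now on $\sigma=0$ and emission is uniform, with $0\le\eta\le1$. We first suppose that $\omega=e^{i\bar k}$ is a primitive $q$th root of unity, with $q\ge2$.

Write $\Delta l_s=l_{s+1}-2l_s+l_{s-1}$. Expanding (3) and using parity gives

$$
C(t)=-\sum_{l}l_{t-1}\prod_{s=1}^{t-1}G(l_s\bar k)\,J_{-\Delta l_s}(x_{l_s}),
\tag{7}
$$

over integer paths with $l_0=l_t=0$, $l_1=1$ and $l_{t-1}=\pm1$. For $t\ge3$, we insert in each factor

$$
J_{-j}(x_l)=e^{-ijl\bar k/2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-ij\varphi}\exp\left[i\phi_d\,{\rm Re}\,(\omega^l-1)e^{i\varphi}\right].
$$

The prefactors multiply to $\omega^{\sum l_s(l_s-l_{s+1})}$, which depends only on the residues $r_s$ of $l_s$ modulo $q$. With $\varphi_0$ and $\varphi_t$ defined by linear extrapolation,

$$
\sum_{s=1}^{t-1}\varphi_s\Delta l_s=\sum_{s=2}^{t-2}l_s\Delta\varphi_s-\varphi_0-l_{t-1}\varphi_t .
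$$

Write $G(l_s\bar k)$ as the mean of $e^{il_s\bar ku_s}$, with $u_s=0$ when there is no emission. The integrand is smooth, so we may apply Poisson summation to each interior $l_s$ within its residue class. This restricts $\Delta\varphi_s-\bar ku_s$ to the $q$ multiples of $\bar k$ modulo $2\pi$, each with weight $1/q$.

Thus $\varphi_s=\psi_s+\bar kb_s$, with $b_s\in\mathbb Z_q$ and $\Delta\psi_s=\bar ku_s$. We also average over $b_1$ and $b_2$, which only translates the integration variables. With $\lambda=1-\eta$, the result is

$$
C(t)=g^2\sum_{S\subset\{2,\dots,t-2\}}\lambda^{t-3-|S|}(1-\lambda)^{|S|}X_{t,S},
\tag{8}
$$

$$
X_{t,S}=-q^{1-t}\sum_{r,b}r_{t-1}\,\omega^{\Theta}\;\mathbb E\left[e^{i(\psi_0+r_{t-1}\psi_t)}e^{i\phi_d{\rm Re}F}\right],
\tag{9}
$$

where

$$
F=\sum_{s=1}^{t-1}a_se^{i\psi_s},\qquad a_s=\omega^{b_s+r_s}-\omega^{b_s},\qquad
\Theta=\sum_{s=1}^{t-1}\left[r_s(r_s-r_{s+1})-b_s\Delta r_s\right].
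$$

In (9), $r_0=r_t=0$, $r_1=1$ and $r_{t-1}=\pm1$, while the other $r_s$ and all the $b_s$ run over $\mathbb Z_q$. The angles $\theta=\psi_0$ and $\alpha=\psi_1-\psi_0$ are independent and uniform. At the emission times $s\in S$ the recoils have density $\rho$, and elsewhere they vanish.

Integration over $\theta$ turns each expectation into

$$
\mathbb E\left[\chi\,J_\nu(\phi_d|F|)\right],\qquad \nu=1+r_{t-1}\in\{0,2\},
\tag{10}
$$

where $\chi$ is a phase independent of $\phi_d$. For fixed recoils, $|F|$ is the modulus of a polynomial of degree $t-2$ in $e^{i\alpha}$, whose first and last coefficients have modulus $|\omega-1|$. Hence $|F|^2$ is a non-constant trigonometric polynomial, and $|F|$ has a probability density. We use three consequences.

- **(A)** The region $|F|>\epsilon$ contributes $o(\phi_d^{-1/2})$ to (10). This follows from the large-argument form of $J_\nu$ and the Riemann–Lebesgue lemma.
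- **(B)** If $\mathbb E|F|^{-\beta}<\infty$ with $0<\beta\le\frac12$, then (10) is $O(\phi_d^{-\beta})$, because $|J_\nu(y)|\le cy^{-\beta}$.
- **(C)** If $\mathbb E|F|^{-1/2}<\infty$, then (10) is $o(\phi_d^{-1/2})$. Apply (A), use the bound in (B) on $|F|\le\epsilon$, and let $\epsilon\to0$.

Large contributions therefore come from zeros of $F$. For $S=\emptyset$ we have $F=e^{i\theta}P(e^{i\alpha})$, where $P(z)=\sum_sa_sz^s$. The shift $b_s\to b_s+c+ds$ sends $P(z)$ to $\omega^cP(\omega^dz)$ and leaves the corresponding term of (9) unchanged. We classify zeros up to these $q^2$ shifts, using

$$
T_5=(1-z)(1-z^2),\qquad T_8=(1-z)(1-z^2)(1-z^3).
$$

**Lemma 2.** Let $q$ be prime. For $t\le7$, $P$ has no zero of order three or more on the unit circle. Suppose it has such a zero for $t=8$, or a multiple zero on the circle for $t=5$. After a shift, the zero is at $\zeta=\pm1$ and

$$
P(z)=(\omega-1)\,zT_t(\zeta z).
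$$

Moreover, $(r_s,b_s)$ is $(1,0)$, $(-1,1)$ or $(0,\text{arbitrary})$ modulo $q$, according as the coefficient of $z^s$ in $zT_t(\zeta z)$ is $1$, $-1$ or $0$.

*Proof.* Every non-zero coefficient of $\tilde P=P/[(\omega-1)z]$ is a unit of $\mathbb Z[\omega]$, so its roots are algebraic integers.

For $t\le8$, a triple root outside $\mathbb Q(\omega)$ would force $\tilde P$ to be a unit times $(z^2+Az+B)^3$, with $A,B\in\mathbb Z[\omega]$ and $B\ne0$. The $z^5$ coefficient is a multiple of 3, so it must vanish, and $A=0$. The $z^4$ coefficient is then a non-zero multiple of 3, which is impossible. For $t=5$, a double root lies in $\mathbb Q(\omega)$ because the degree is three.

The root $\zeta$ thus lies in $\mathbb Z[\omega]$ and satisfies $\zeta\bar\zeta=1$. All its conjugates are unimodular, so Kronecker's theorem gives $\zeta=\pm\omega^j$. We shift so that $\zeta=\pm1$ and $b_1=0$.

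Now write

$$
\frac{P}{z}=\sum_{j\in\mathbb Z_q}\omega^jf_j,\qquad f_j=\sum_s(\delta_{j,b_s+r_s}-\delta_{j,b_s})z^{s-1}.
$$

The $f_j$ have coefficients $0,\pm1$ and sum to zero. The only rational relation among the $\omega^j$ is $\sum\omega^j=0$. Each $f_j$ therefore vanishes at $\zeta$ to at least the same order as $P$.

It remains to find such polynomials, and we may take $\zeta=1$. After removing a sign and a power of $z$, a non-zero one of degree at most six with a triple zero is

$$
(1-z)^3(1+e_1z+e_2z^2+e_3z^3),
$$

with integer $e_i$. Its coefficients of $z,z^2,z^4,z^5,z^6$ are

$$
e_1-3,\quad e_2-3e_1+3,\quad 3e_2-3e_3-e_1,\quad 3e_3-e_2,\quad -e_3 .
$$

The first two give $e_1\ge2$ and $e_2\ge3e_1-4\ge2$. The last two give $e_3=1$ and $e_2\le4$, so $e_1=2$. The middle one then gives $e_2=2$. The polynomial is $T_8$, of degree exactly six. Similarly, $(1-z)^2(1+e_1z)$ requires $e_1=1$, which gives $T_5$.

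Only $f_0$ and $f_1$ have non-zero constant terms. Hence $f_1=-f_0=T_t(\zeta z)$ and the other $f_j$ vanish. ∎

**Lemma 3.** Let $q$ be prime and $S\ne\emptyset$. If $t-3-|S|\le5$, then $X_{t,S}=O(\phi_d^{-\beta})$ for every $\beta<\frac12$. If $t=5$, then $X_{t,S}=o(\phi_d^{-1/2})$.

*Proof.* Put $d=\min S-1$ and $d'=t-1-\max S$. Counting the interior times without emission gives $(d-1)+(d'-1)\le5$. Reversing time if necessary, we may assume $d\le3$.

Condition on the $\psi_s$ with $s\ge d+1$. The recoil at time $d+1$ gives $w=e^{-i(\psi_{d+1}-\psi_d)}$ a bounded density on the circle, and

$$
|F|=|a_1w^d+\dots+a_dw+A|,
$$

where $A$ is bounded and fixed by the conditioning. A triple unimodular root would require $d=3$ and $|a_2/a_1|=3$. This is impossible, since $a_2/a_1$ is zero or a unit.

By compactness in $A$, $|F|$ is at least a constant times the squared distance from $w$ to the nearest root. Thus $\mathbb E|F|^{-\beta}<\infty$ for $\beta<\frac12$, and (B) applies. For $t=5$ one of $d,d'$ equals one, and (C) applies. ∎

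## 5. Results at Rational Periods

We first show what survives of (1) without jitter.

**Result 2.** Let $q\ge2$ be arbitrary.

(a) For each $N\ge3$ and $\epsilon>0$,

$$
R_N=-2\Big(1-\frac2N\Big)gJ_2(K)+B_\epsilon(\phi_d)+o(\phi_d^{-1/2}),
$$

where $B_\epsilon$, as a function of $\phi_d$, contains only frequencies in $[-\epsilon,\epsilon]$.

(b) For each $\eta>0$ there is $c>0$ such that $R_\infty=O\big(e^{-c\sqrt{\ln\phi_d}}\big)$.

*Proof.* For (a), collect the regions $|F|\le\epsilon$ of (10) into $B_\epsilon$. The function $\phi_d\mapsto J_\nu(\phi_dy)$ has frequencies in $[-y,y]$. The remaining regions are covered by (A).

For (b), factorise $|F|=|\omega-1|\prod_{j=1}^{t-2}|e^{i\alpha}-z_j|$ at fixed recoils. The mean of $|e^{i\alpha}-z|^{-1/2}$ is bounded uniformly in $z$. Hölder's inequality and the bound in (B) give

$$
|C(t)|\le c\,q^t|K|^{-1/(2t)}.
$$

Use this for $t\le\frac12\sqrt{\ln|K|/\ln q}$ and Lemma 1 for larger $t$. ∎

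The quasilinear law thus holds at late times for arbitrarily weak emission. The slowly varying background $B_\epsilon$, however, is not negligible beside the resonances.

**Result 3.** For prime $q$ and $0\le\eta\le1$, as $\phi_d\to\infty$,

$$
C(5)=-g^2(1-\eta)^2\,\frac{A_5}{q^2}\,|K|^{-1/2}+o(\phi_d^{-1/2}),
\tag{11}
$$

$$
C(8)=g^2(1-\eta)^5\,\frac{\kappa_qA_8}{q^4}\,|K|^{-1/3}+o(\phi_d^{-1/3}).
\tag{12}
$$

Here $\kappa_2=\frac45$, $\kappa_q=2$ for odd $q$, and

$$
A_5=\frac{\Gamma(1/4)}{3\pi\,\Gamma(3/4)}\approx0.314,\qquad
A_8=\frac{\Gamma(1/6)}{3\pi\,24^{1/3}\,\Gamma(5/6)}\approx0.181 .
$$

*Proof.* By Lemma 3, (B) and (C), only $S=\emptyset$ and neighbourhoods of the zeros in Lemma 2 matter. Put $\theta'=\theta+\bar k/2$ and $z=e^{i\alpha}$. Apart from the weight $q^{1-t}$, the integrand of (9) for these paths is

$$
-r_{t-1}\,\omega^{\Theta-\nu/2}\,e^{i\nu\theta'+ir_{t-1}t\alpha}\exp\left\{-iK\,{\rm Im}\left[e^{i\theta'}zT_t(\zeta z)\right]\right\}.
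$$

For $z=\zeta e^{i\delta}$ with small $\delta$, we have $T_5(\zeta z)\sim-2\delta^2$ and $T_8(\zeta z)\sim6i\delta^3$. For odd $q$, integration over $\theta'$ gives the following leading terms.

| $t$ | $\zeta$ | $(r_1,\dots,r_{t-1})$ | $\Theta$ | Leading term |
|---|---|---|---|---|
| 5 | $1$ | $(1,-1,-1,1)$ | 1 | $-J_2(2K\delta^2)$ |
| 5 | $-1$ | $(1,1,-1,-1)$ | 0 | $-J_0(2K\delta^2)$ |
| 8 | $1$ | $(1,-1,-1,0,1,1,-1)$ | 0 | $J_0(6K\delta^3)$ |
| 8 | $-1$ | $(1,1,-1,0,1,-1,-1)$ | 0 | $J_0(6K\delta^3)$ |

For $q=2$, the zero at $\zeta=-1$ is a shifted copy of that at $\zeta=1$, but both signs of $r_{t-1}$ are allowed. Reversing this sign preserves the parity of $\Theta$. The second and fourth rows are then replaced by $-J_0(2K\delta^2)$ and $-J_2(6K\delta^3)$.

Each row stands for $q^2$ shifted copies. For $t=8$ there are also $q$ choices of $b_4$, on which $\Theta$ does not depend because $\Delta r_4=0$. The total weights are therefore $q^{-2}$ for $t=5$ and $q^{-4}$ for $t=8$.

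To justify keeping only leading terms, change variable to $y=|F|$ on each side of a zero of order $n=2$ or $3$. The weight multiplying $J_\nu(\phi_dy)$ becomes a constant times $y^{1/n-1}$, plus $O(y^{2/n-1})$. The correction is integrable against $y^{-1/2}$, so it contributes $o(\phi_d^{-1/2})$ as in (C). Extending the leading integral to infinity also costs $o(\phi_d^{-1/2})$.

Finally, the Mellin transform of $J_\nu$ [16] gives, for $X>0$,

$$
\int_{-\infty}^{\infty}J_0(X|\delta|^n)\frac{d\delta}{2\pi}
=\frac{2^{1/n-1}}{n\pi X^{1/n}}\,\frac{\Gamma\!\left(\frac1{2n}\right)}{\Gamma\!\left(1-\frac1{2n}\right)} .
$$

The same integral with $J_2$ is smaller by the factor $2n-1$. Adding the rows yields (11) and (12). ∎

Equation (11) has the same order as Shepelyansky's leading correction, and (12) is larger. Neither oscillates with $\phi_d$, so averaging over the beam profile cannot remove them. It remains to show that other lags do not cancel (12) in the measured energy.

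**Result 4.** Let $q$ be prime and $N\ge9$.

(a) For every interval $I\subset[0,1]$ of positive length, there is $c>0$ such that, for all large $\phi_d$,

$$
\int_I|R_N|\,d\eta\ge c\,\phi_d^{-1/3}.
\tag{13}
$$

Moreover, $R_N=o(\phi_d^{-1/3})$ can hold for at most $N-2$ values of $\eta$.

(b) Let $\bar k=\pi$, and let $\rho$ be uniform on $[-1,1]$, corresponding to absorption followed by isotropic emission. For every $\eta_0\in(0,1)$ there is $c>0$ such that, for all large $\phi_d$,

$$
\sup_{\eta_0\le\eta\le1}|R_\infty|\ge c\,\phi_d^{-1/3}(\ln\phi_d)^{-14}.
$$

*Proof.* By (8),

$$
R_N=-2\Big(1-\frac2N\Big)gJ_2(K)+g^2\,\Pi(\lambda),
$$

where $\Pi$ is a polynomial of degree at most $N-4$. Its $\lambda^5$ coefficient involves only terms with $t-3-|S|\le5$. By Lemmas 2 and 3 and (B), all of these except $X_{8,\emptyset}$ are $O(\phi_d^{-\beta})$ for every $\beta<\frac12$. That coefficient is therefore

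$$
2\Big(1-\frac8N\Big)\frac{\kappa_qA_8}{q^4}\,|K|^{-1/3}\,(1+o(1)).
$$

The factor $g$ is a non-zero polynomial in $\eta$ of degree at most one. Hence $\int_I|g^2\Pi|\,d\eta$ is a norm on the finite-dimensional space of such $\Pi$, and it dominates each coefficient. Since $J_2(K)=O(\phi_d^{-1/2})$, this proves (13). If $R_N=o(\phi_d^{-1/3})$ at $N-1$ values of $\eta$, Lagrange interpolation would contradict (13).

In (b), $G(l\pi)=\lambda$ for every $l\ne0$. The proof of Lemma 1 applies to complex $\lambda$ with $\gamma=|\lambda|$. Thus $R_\infty$ is analytic in $|\lambda|<1$ and bounded on $|\lambda|\le\frac12$, uniformly in $\phi_d$. Only lags $t\le16$ contribute to its $\lambda^7$ coefficient. As in (a), this coefficient is asymptotic to a positive multiple of $\phi_d^{-1/3}$.

Truncate the Taylor series at degree $M=\lceil\log_2\phi_d\rceil$. On $[0,L]$, with $L=\min(\frac14,1-\eta_0)$, the error is $O(\phi_d^{-1})$. Markov's inequality states that $\max|U'|\le(2M^2/L)\max|U|$ for a polynomial $U$ of degree at most $M$ on this interval. Applying it seven times gives (b). ∎

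Any damped version of (1) predicts $R_N=O(\phi_d^{-1/2})$. Result 4(a) rules this out at a dense set of periods, for all but finitely many emission rates. It covers weak emission and the thirty kicks used in [2]. Result 4(b) shows that the uniform late-time estimate of Result 1(c) cannot survive the removal of jitter.

The failure also reaches irrational periods. By (7), $R_N$ is continuous in $\bar k$. For each $j$, the set of $\bar k$ at which $\int_I|R_N|\,d\eta>\phi_d^{-1/3-1/j}$ for some $\phi_d>j$ is therefore open, and it is dense by (13). By Baire's theorem, these sets intersect in a dense uncountable set. On that set the integral is not $O(\phi_d^{-\beta})$ for any $\beta>\frac13$.

## 6. Conclusion

We have proved that diffusion resonances persist at late times for arbitrarily weak spontaneous emission, provided the standing wave has some phase jitter. Equation (5) then replaces both approximations used in [2], with a controlled error. Without jitter, multiple zeros of the path polynomials produce non-oscillating correlations at rational periods, and these eventually exceed the diffusion resonances.

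The statements concern short pulses and, apart from Result 1(c), are asymptotic in $\phi_d$. At $\bar k=\pi$ and small $\eta$, the five-kick term is about one tenth of the resonance amplitude. The eight-kick term has a small coefficient and dominates only far beyond the strengths used in [2].

Two questions remain open. Without jitter, we have not determined whether (1) holds at almost every period. For weak emission at rational periods, we have only the upper bound of Result 2(b) on $R_\infty$. Polynomials with coefficients $0,\pm1$ can have zeros of higher order [14], which suggests exponents below $\frac13$ at longer lags, but we have not excluded cancellations among those terms.
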